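\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{lem}{Lemma}[subsection]
\newtheorem{theo}{Theorem}
\newtheorem{defin}{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbf{N}}

\title{A short proof that time reversal characterizes\\ Dirichlet environments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Dirichlet environment whose parameters have null divergence remains a Dirichlet environment after time reversal. Poudevigne--Auboiron proved a converse on 2-connected directed graphs: a non-deterministic environment that has independent sites in both directions of time must be of this type. We give a short, self-contained proof of this theorem. It rests on one identity, which computes the correlation between the weights of two cycles in both directions of time. Cycles that share a single vertex yield the P\'olya urn rule at that vertex, and cycles that share a single edge yield null divergence.
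\end{abstract}

\section{Introduction and results}
\subsection{Introduction}

A random walk in random environment is a Markov chain whose transition probabilities are themselves random, and usually independent from one site to another. Nearest-neighbour walks on the line are reversible, and much of their theory depends on this. In higher dimensions reversibility is generally lost (see \cite{Zeitouni} for a survey).

Dirichlet environments, which describe walks with linear reinforcement on directed edges \cite{EnriquezSabot}, have a substitute for it. Sabot \cite{Sabot} discovered that when the parameters have null divergence, the time-reversed environment is again Dirichlet, and Sabot and Tournier \cite{SabotTournier} explained this by comparing the weights of cycles. Applications include transience in dimension $d\geq 3$ \cite{Sabot} and directional transience \cite{SabotTournier}; see \cite{Overview} for more. Poudevigne--Auboiron \cite{P} showed that, on a 2-connected graph, no other non-deterministic environment keeps independent sites under time reversal. His theorem is akin to the characterization of Dirichlet tables by independence properties of their rows and columns, proved with densities in \cite{GH} and with moments in \cite{BW}.

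The proof in \cite{P}, the only one we know of, constructs a factorization of the moments of the environment. It first builds candidate factors by multiplying along paths, then corrects them by an induction on the degree that involves the whole graph. A second induction, run separately in the Dirichlet and deterministic cases, identifies the factors. Here we look at mixed second differences of the logarithms of the moments. Taken along two cycles, such a difference cancels the contribution of every vertex that is not on both, in all degrees at once. The candidate factors and the first induction are then unnecessary. What remains is an additive equation at one vertex, which is solved in a few lines for both cases together.

Several ingredients come from earlier work. The moment identity \eqref{eq:moments}, the two configurations of cycles and the rerouting argument with three edges are all in \cite{P}. Isolating one term by finite differences is familiar from proofs of the Darmois--Skitovich theorem. Lemma~\ref{lem:fork} is a case of Menger's theorem, also proved in \cite{P}; we adapt the textbook induction for Whitney's theorem \cite[Section 3.2]{BM}. Lemma~\ref{lem:polya} is a variant of Johnson's sufficientness argument \cite{Zabell}. None of these results is assumed below.

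\subsection{Definitions and statement of the result}

Throughout, $G=(V,E)$ is a finite directed graph without loops or multiple edges. We write $E_x$ for the set of edges leaving $x$ and $E^x$ for the set of edges entering $x$. Deleting $x$ and these edges gives the graph $G-x$.

\begin{defin}
The graph $G$ is 2-connected if $G$ and all the graphs $G-x$, $x\in V$, are strongly connected. Reversing all the edges preserves this property.
\end{defin}

\begin{defin}
An environment is a family $\omega\in[0,1]^E$ with $\sum_{e\in E_x}\omega_e=1$ for every $x$. If $\pi$ is its stationary distribution, the reversed environment is given by
\[
\check\omega_e=\frac{\pi_x}{\pi_y}\,\omega_e,\qquad e=(x,y)\in E.
\]
\end{defin}

We index $\check\omega$ by the original edges. Thus $\check\omega_{(x,y)}$ is the probability that the reversed walk jumps from $y$ to $x$, and $\sum_{e\in E^y}\check\omega_e=1$. As in \cite{P}, speaking of the reversed environment presupposes that $\pi$ is almost surely well defined and positive. Individual transition probabilities are allowed to vanish.

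\begin{defin}
Let $\alpha\in(0,\infty)^E$. A random environment is Dirichlet with parameters $\alpha$ if the vectors $(\omega_e)_{e\in E_x}$, $x\in V$, are independent, each with density on its simplex proportional to $\prod_{e\in E_x}\omega_e^{\alpha_e-1}$. A function on $E$ has null divergence if, for every $x$, its sums over $E_x$ and over $E^x$ agree.
\end{defin}

\begin{theo}[Poudevigne--Auboiron \cite{P}]\label{thm}
Let $\omega$ be a random environment on a 2-connected graph $G$. Assume that:
\begin{itemize}
\item $\E(\omega_e)>0$ for every $e\in E$,
\item the vectors $(\omega_e)_{e\in E_x}$, $x\in V$, are independent,
\item the vectors $(\check\omega_e)_{e\in E^x}$, $x\in V$, are independent.
\end{itemize}
Then $\omega$ is either deterministic, or Dirichlet with parameters of null divergence.
\end{theo}

The absence of loops is implicit in \cite{P}, and it is necessary. Take the complete directed graph on three vertices and add one loop. Let the walk follow the loop with a probability that is uniform on $(0,1)$, and otherwise move to a uniformly chosen other vertex. This environment has independent sites and is its own time reversal, but it is neither deterministic nor Dirichlet.

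\section{The proof}

With two vertices the only environment is $\omega\equiv1$, so we assume $|V|\geq3$. Every vertex $x$ then has at least two outgoing edges: if $(x,y)$ were the only one, $G-y$ would not be strongly connected. Likewise, every vertex has at least two incoming edges.

\subsection{Cycles in 2-connected graphs}

All paths and cycles are directed and simple.

\begin{lem}\label{lem:fork}
For distinct vertices $a,b,x$, there are paths from $a$ to $x$ and from $b$ to $x$ that meet only at $x$.
\end{lem}

\begin{proof}
We use induction on the distance from $a$ to $x$. If $(a,x)\in E$, take this edge and a path from $b$ to $x$ in $G-a$. Otherwise, let $(a,a')$ be the first edge of a shortest path to $x$. The induction hypothesis gives paths from $a'$ and from $a$ that meet only at $x$. Adding the edge $(a,a')$, we obtain two paths from $a$ to $x$ that share only their endpoints. Follow a path from $b$ to $x$ in $G-a$ until it first meets one of these two, then continue along that one. The resulting path meets the other one only at $x$.
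\end{proof}

\begin{defin}
A pair of distinct edges of $E_x$ is linked to a pair of distinct edges of $E^x$ if there are two cycles, meeting only at $x$, that leave $x$ by the first pair and return by the second.
\end{defin}

Let $\N=\{0,1,2,\dots\}$. We identify an edge or a cycle with its indicator function, and write $|n|$ for the sum of the entries of a vector $n$. The restrictions of $N\in\N^E$ to $E_x$ and $E^x$ are denoted by $N_x$ and $N^x$. In particular, a cycle $\sigma$ through $x$ leaves $x$ by the edge $\sigma_x$ and enters it by the edge $\sigma^x$.

\begin{lem}\label{lem:cycles}
Let $x\in V$.
\begin{itemize}
\item[(a)] Every pair $\{e,e'\}$ of distinct edges of $E_x$ is linked to some pair $\{g,g'\}$.
\item[(b)] If $e''$ is a third edge of $E_x$, then $\{e,e''\}$ or $\{e',e''\}$ is linked to the same pair $\{g,g'\}$.
\item[(c)] Every edge $(x,y)$ lies on two cycles that share no other edge, and no vertex except $x$ and $y$.
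\item[(d)] If $n\in\N^{E_x}$ and $n'\in\N^{E^x}$ satisfy $|n|=|n'|$, there is an $N\in\N^E$ of null divergence with $N_x=n$ and $N^x=n'$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Apply Lemma~\ref{lem:fork} to the heads of $e$ and $e'$.

(b) Take the two cycles linking $\{e,e'\}$ to $\{g,g'\}$. Leave $x$ by $e''$, follow a path in $G-x$ towards the head of $e$ until it first meets one of the cycles, and return to $x$ along that cycle. The new cycle has the same last edge as the one it met, and it meets the other one only at $x$.

(c) Choose an edge $(y,z)$ with $z\neq x$. Lemma~\ref{lem:fork} gives paths from $y$ and from $z$ that meet only at $x$. Close the first with $(x,y)$, and the second with $(x,y)$ and $(y,z)$.

(d) Since $G-x$ is strongly connected, any edge of $E_x$ and any edge of $E^x$ lie on a common cycle. Match the edges counted by $n$ with those counted by $n'$, and add up the $|n|$ corresponding cycles.
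\end{proof}

\subsection{Moment ratios}

From now on $\omega$ satisfies the assumptions of Theorem~\ref{thm}. The moments at a vertex $x$ are
\[
f_x(n)=\E\Big(\prod_{e\in E_x}\omega_e^{n_e}\Big),\quad n\in\N^{E_x},
\qquad
\check f_x(n)=\E\Big(\prod_{e\in E^x}\check\omega_e^{n_e}\Big),\quad n\in\N^{E^x}.
\]
They are all positive. Indeed, the event $\{\omega_e>0\}=\{\check\omega_e>0\}$ has positive probability for every $e$. The edges of $E_x$ have distinct heads, so their events are independent by the assumption on $\check\omega$. These events therefore occur together with positive probability, and $f_x>0$. The edges of $E^x$ have distinct tails, so the assumption on $\omega$ gives $\check f_x>0$ in the same way.

We can thus define, for $e,e'\in E_x$ not necessarily distinct,
\[
R_x(n;e,e')=\frac{f_x(n+e+e')\,f_x(n)}{f_x(n+e)\,f_x(n+e')}.
\]
We define $\check R_x$ from $\check f_x$ by the same formula, for edges of $E^x$. The next lemma is the identity on which the proof rests.

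\begin{lem}\label{lem:key}
Let $N\in\N^E$ have null divergence, and let $\sigma,\tau$ be two cycles with set of common vertices $S$. Then
\[
\prod_{x\in S}R_x(N_x;\sigma_x,\tau_x)=\prod_{x\in S}\check R_x(N^x;\sigma^x,\tau^x).
\]
\end{lem}

\begin{proof}
If $M\in\N^E$ has null divergence, the powers of $\pi$ cancel in $\prod_e\check\omega_e^{M(e)}$, which is therefore equal to $\prod_e\omega_e^{M(e)}$. Let $F(M)$ be the expectation of this product. The two independence assumptions give
\begin{equation}\label{eq:moments}
F(M)=\prod_{x\in V}f_x(M_x)=\prod_{x\in V}\check f_x(M^x).
\end{equation}
Insert each of these two expressions in
\[
\frac{F(N+\sigma+\tau)\,F(N)}{F(N+\sigma)\,F(N+\tau)}.
\]
A vertex missed by $\sigma$ or by $\tau$ contributes a factor $1$, and the other vertices give the two sides of the identity.
\end{proof}

We first apply this to cycles that share a single vertex.

\begin{lem}\label{lem:local}
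For every $x\in V$ there is a function $c_x:\N\to(0,\infty)$ such that
\[
R_x(n;e,e')=c_x(|n|)\qquad\text{and}\qquad\check R_x(n';g,g')=c_x(|n'|)
\]
for all $n\in\N^{E_x}$, $n'\in\N^{E^x}$, distinct $e,e'\in E_x$ and distinct $g,g'\in E^x$.
\end{lem}

\begin{proof}
If $\{e,e'\}$ is linked to $\{g,g'\}$, Lemma~\ref{lem:key} and Lemma~\ref{lem:cycles}(d) give
\begin{equation}\label{eq:linked}
R_x(n;e,e')=\check R_x(n';g,g')\qquad\text{whenever }|n|=|n'|.
\end{equation}
By Lemma~\ref{lem:cycles}(a), $R_x(n;e,e')$ therefore depends on $n$ only through $|n|$.

For distinct $e,e',e''\in E_x$, Lemma~\ref{lem:cycles}(b) and \eqref{eq:linked} show that each of the numbers
\[
R_x(n;e,e'),\qquad R_x(n;e,e''),\qquad R_x(n;e',e'')
\]
equals one of the other two. So all three are equal. Changing one edge at a time, we see that $R_x(n;e,e')$ does not depend on the pair $\{e,e'\}$ either. This defines $c_x$.

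The assumptions are symmetric under time reversal, so the same argument gives a function $\check c_x$ for $\check R_x$. Finally, $\check c_x=c_x$ by \eqref{eq:linked}.
\end{proof}

This property alone forces the P\'olya urn rule. As before, an index $i$ also denotes the corresponding unit vector.

\begin{lem}\label{lem:polya}
Let $(p_i)_{i\in I}$, with $2\leq|I|<\infty$, be a random probability vector whose moments $f(n)=\E(\prod_ip_i^{n_i})$ are positive. Suppose that, for some $c:\N\to(0,\infty)$,
\[
\frac{f(n+i+j)}{f(n+j)}=c(|n|)\,\frac{f(n+i)}{f(n)}\qquad\text{for all }n\in\N^I\text{ and }i\neq j.
\]
Set $m_i=\E(p_i)$ and $\theta=1/c(0)-1$. Then $\theta\geq0$ and
\begin{equation}\label{eq:polya}
\frac{f(n+i)}{f(n)}=\frac{m_i+\theta n_i}{1+\theta|n|}.
\end{equation}
If $\theta=0$, then $p$ is deterministic. If $\theta>0$, then $p$ is Dirichlet with parameters $(m_i/\theta)_{i\in I}$.
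\end{lem}

\begin{proof}
Define $t(0)=1$ and $t(k+1)=t(k)/c(k)$. By assumption, $t(|n|)f(n+i)/f(n)$ does not change when $n$ is replaced by $n+j$ with $j\neq i$. It is thus a function of $n_i$ alone, say $a_i(n_i)$, and $a_i(0)=m_i$. Since $\sum_ip_i=1$, we have $\sum_if(n+i)=f(n)$, that is,
\[
\sum_{i\in I}a_i(n_i)=t(|n|).
\]
Comparing this equation at $n+i$ and at $n$ gives
\[
a_i(n_i+1)-a_i(n_i)=t(|n|+1)-t(|n|).
\]
As $|I|\geq2$, we can keep $n_i=0$ and let $|n|$ take any value. So all increments of $t$ equal $t(1)-t(0)=\theta$, and then so do all increments of $a_i$. This proves \eqref{eq:polya}, and $\theta\geq0$ because $t(k)=1+\theta k$ is positive for all $k$.

The recursion \eqref{eq:polya} determines the moments, hence the law, of the bounded vector $p$. For $\theta=0$ it is solved by the moments of the constant vector $m$. For $\theta>0$ it is solved by the Dirichlet moments
\[
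\frac{\Gamma(|\alpha|)}{\Gamma(|\alpha|+|n|)}\prod_{i\in I}\frac{\Gamma(\alpha_i+n_i)}{\Gamma(\alpha_i)},\qquad\alpha=\frac{m}{\theta}.\qedhere
\]
\end{proof}

It remains to compare neighbouring vertices, for which we use cycles that share a single edge.

\begin{proof}[Proof of Theorem~\ref{thm}]
Set $m_e=\E(\omega_e)$, $\check m_e=\E(\check\omega_e)$ and $\theta_x=1/c_x(0)-1$. By Lemma~\ref{lem:local}, Lemma~\ref{lem:polya} applies to both $(\omega_e)_{e\in E_x}$ and $(\check\omega_e)_{e\in E^x}$, with the same $\theta_x\geq0$. For an edge $e=(x,y)$, formula \eqref{eq:polya} gives
\[
R_x(0;e,e)=c_x(0)\Big(1+\frac{\theta_x}{m_e}\Big),\qquad
\check R_y(0;e,e)=c_y(0)\Big(1+\frac{\theta_y}{\check m_e}\Big).
\]
The two cycles of Lemma~\ref{lem:cycles}(c) both use $e$, but they enter $x$ by distinct edges and leave $y$ by distinct edges. For these cycles and $N=0$, Lemma~\ref{lem:key} reads $R_x(0;e,e)\,c_y(0)=c_x(0)\,\check R_y(0;e,e)$. Hence
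\begin{equation}\label{eq:edge}
\frac{\theta_x}{m_e}=\frac{\theta_y}{\check m_e}\qquad\text{for every }e=(x,y)\in E.
\end{equation}
Since $G$ is connected, the $\theta_x$ are either all zero or all positive. In the first case $\omega$ is deterministic. In the second, $\omega$ is Dirichlet with parameters $\alpha_e=m_e/\theta_x$ for $e\in E_x$. By \eqref{eq:edge} we also have $\alpha_e=\check m_e/\theta_x$ for $e\in E^x$. Therefore
\[
\sum_{e\in E_x}\alpha_e=\frac1{\theta_x}=\sum_{e\in E^x}\alpha_e
\]
for every $x$, and $\alpha$ has null divergence.
\end{proof}

\end{document}
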